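\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{construction}[prop]{Construction}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newtheorem{question}[prop]{Question}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\hX}{\widehat{\mathcal X}}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
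\newcommand{\BB}{\mathbb B}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Kb}{\breve K_0}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\AAinf}{\mathbb A_{\mathrm{inf}}}
\newcommand{\RG}{R\Gamma}
\newcommand{\cotimes}{\mathbin{\widehat\otimes}}
\newcommand{\ti}{[\tfrac1t]}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}

\title{Rational local acyclicity of Artin stacks:\\ a criterion, the singular case, and the optimal crystalline range}
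\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kubrak and Prikhodko proved that the algebraic and Raynaud generic fibers of a smooth Hodge-proper stack over $\OO_K$ have the same \'etale $\Qp$-cohomology. We give a necessary and sufficient condition for this in terms of Hodge cohomology, valid for every stack of finite type with smooth generic fiber. We deduce that the comparison holds for all cohomologically proper stacks, with arbitrary singularities. For a smooth stack we show that finite generation of the $n$-th de Rham cohomology alone makes the $n$-th \'etale cohomology crystalline. This extends the crystalline range for $d$-de Rham-proper stacks by one degree, and we prove that the new range is optimal. As an application, a proper model whose non-smooth locus has codimension $d$ in the special fiber has crystalline cohomology up to degree $d-1$, which answers a question of Kubrak and Prikhodko.
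\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{$\Qp$-local acyclicity beyond the Hodge-proper case}
Throughout, $K/\Qp$ is a complete discretely valued field whose residue field $k$ is perfect, and $C$ is its completed algebraic closure. An Artin stack $\X$ of finite type over $\OO_K$ has two geometric generic fibers, the algebraic one $\X_C$ and the Raynaud one $\hX_C$. Topology sees the first and prismatic cohomology sees the second. They are related by the restriction map of \cite{KP2},
\[
\Upsilon\colon \RG_\et(\X_C,\Qp)\longrightarrow \RG_\et(\hX_C,\Qp).
\]
We write $\Upsilon^n$ for the map in degree $n$, and $V^n=H^n_\et(\X_C,\Qp)$ for its source.

\begin{defn}[\cite{KP1,KP3}]
The stack $\X$ is \emph{$\Qp$-locally acyclic} if $\Upsilon$ is an equivalence. It is \emph{cohomologically proper} if all cohomology groups of all coherent sheaves on $\X$ are finitely generated over $\OO_K$. A smooth $\X$ is \emph{Hodge-proper} if all $H^j(\X,\wedge^i\mathbb L_{\X/\OO_K})$ are finitely generated, and \emph{$d$-de Rham-proper} if $H^n_\dR(\X/\OO_K)$ is finitely generated for $n\le d$.
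\end{defn}

Quotients of smooth proper schemes by reductive groups were treated, even integrally, in \cite{KP2}; see also \cite{BL}. The general result known so far is the following.

\begin{thm*}[{Kubrak--Prikhodko, \cite[Theorems 4.8 and 1.7]{KP3}}]
A smooth Hodge-proper stack over $\OO_K$ is $\Qp$-locally acyclic. If $\X$ is smooth and $d$-de Rham-proper, then $\Upsilon^n$ is bijective and $V^n$ is crystalline for $n\le d-1$, and $\Upsilon^d$ is injective.
\end{thm*}

Our first result replaces these sufficient conditions by a criterion. Suppose that $\X_K$ is smooth, and let $F$ be the filtration on $H^n_\dR(\X_K)$ given by mixed Hodge theory. Restriction of logarithmic forms to the Raynaud generic fiber defines maps (Construction \ref{con:rho})
\[
\rho^n\colon H^n_\dR(\X_K)\to H^n_\dR(\hX_K),\qquad
\kappa^n\colon \bigoplus_i\gr_F^iH^n_\dR(\X_K)\to\bigoplus_iH^{n-i}(\hX_K,\Omega^i).
\]
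For $f\in\{\Upsilon,\rho,\kappa\}$ let $c(f)\le\infty$ be the largest $c$ such that $f^n$ is bijective for $n<c$ and injective for $n=c$.

\begin{mainthm}\label{thm:A}
Let $\X$ be an Artin stack of finite type over $\OO_K$ with smooth generic fiber. The following are equivalent:
\begin{enumerate}
\item $\X$ is $\Qp$-locally acyclic;
\item $\kappa^n$ is bijective for all $n$;
\item $\rho^n$ is bijective and $H^n_\et(\hX_C,\Qp)$ is finite-dimensional for all $n$.
\end{enumerate}
More precisely, one always has $c(\kappa)\le c(\rho)$ and
\[
\min\{c(\rho),\,c(\kappa)+1\}\ \le\ c(\Upsilon)\ \le\ c(\kappa)+1 .
\]
\end{mainthm}

Nothing is assumed here about properness or about the special fiber. We use this to remove smoothness from the comparison theorem.

\begin{mainthm}\label{thm:B}
Every cohomologically proper Artin stack of finite type over $\OO_K$ is $\Qp$-locally acyclic.
\end{mainthm}

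The stack need not be flat or reduced, and both of its fibers may be singular. Certain schemes with singularities away from the special fiber were handled earlier, in a range of degrees, by Guo in \cite[Appendix C]{KP3}.

\subsection{Refinement: smooth stacks, one degree at a time}
For smooth stacks it is not necessary to control the de Rham cohomology in all degrees up to a bound.

\begin{mainthm}\label{thm:C}
Let $\X$ be a smooth Artin stack of finite type over $\OO_K$. Put $H^j=H^j_\dR(\X/\OO_K)$ and fix $n\ge0$.
\begin{enumerate}
\item Suppose that $H^n$ has no submodule isomorphic to $K$, for instance that it is finitely generated. Then $V^n$ is crystalline and $\Upsilon^n$ is injective.
\item Suppose that $H^n$ is finitely generated and that $H^{n+1}$ has no submodule isomorphic to $K/\OO_K$. Then
\[
D_\crys(V^n)\simeq H^n_\crys(\X_k/W(k))[\tfrac1p],
\]
the filtration on $D_\dR(V^n)\simeq H^n_\dR(\X_K)$ is the one defined by the Hodge-to-de Rham spectral sequence of $\X_K$, and $\Upsilon^n$ has a canonical $G_K$-equivariant retraction.
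\item If, in addition to the assumptions of 2, the torsion of $H^{n-1}$ is killed by a power of $p$, then $\Upsilon^n$ is bijective.
\end{enumerate}
\end{mainthm}

This contains the theorem quoted above. The statement about the filtration was anticipated in \cite[Section 5.3]{KP3}. For a $d$-de Rham-proper stack, part 1 adds that $V^d$ is crystalline as well. Together with Theorem \ref{thm:A} we also get a converse: a smooth $\Qp$-locally acyclic stack has crystalline cohomology, and its de Rham cohomology is finitely generated up to bounded torsion (Corollary \ref{cor:converse}).

For schemes we obtain the following.

\begin{mainthm}\label{thm:D}
Let $X$ be a proper flat $\OO_K$-scheme with equidimensional generic fiber. Let $Z\subset X_k$ be a closed subset of codimension at least $d\ge1$ such that $U=X\setminus Z$ is smooth over $\OO_K$. Then $U$ is $(d-1)$-de Rham-proper, and:
\begin{enumerate}
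\item $H^n_\et(X_C,\Qp)$ is crystalline for $n\le d-1$;
\item $H^n_\et(X_C,\Qp)\to H^n_\et(\widehat U_C,\Qp)$ is bijective for $n\le d-2$ and injective for $n\le d-1$.
\end{enumerate}
For every $p$ and every $d$, none of these three bounds can be improved, even for hypersurfaces in $\mathbb P^{d+1}$.
\end{mainthm}

In \cite[Theorem 6.1]{KP3} the scheme $X$ is Cohen--Macaulay and crystallinity is obtained for $n\le d-2$. Question 1.9 of that paper asks whether this bound is sharp. By Theorem \ref{thm:D} it is not, and the sharp bound is $d-1$. The same examples show that the three ranges given by Theorem \ref{thm:C} for $d$-de Rham-proper stacks are optimal for all $d\ge0$.

We leave one point open.

\begin{question}
Is the assumption on $H^{n-1}$ in Theorem \ref{thm:C}(3) necessary?
\end{question}

\subsection{Plan of the proof}
By the fundamental exact sequence, the cone of $\Upsilon$ is assembled from the analogous cones for the period sheaves $\BB_\dR/\BB_\dR^+$ and $\BB\ti$. In Section \ref{sec:periods} we show that the first is governed by $\kappa$ and the second by $\rho$. For $\BB_\dR$ we use a filtered form of the commutative square of \cite[Section 4.1]{KP3}, which rests on \cite{DLLZ} and is credited there to a suggestion of Petrov. For $\BB$ we use the Hyodo--Kato theory of Colmez--Nizio\l{} \cite{CN2} and Bosco \cite{Bo2}. Proposition \ref{prop:gaga} is close to the GAGA theorem of Shao \cite{Sh}; we give a short proof of the form that we need.

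This yields the lower bound in Theorem \ref{thm:A}. For the upper bound one has to recover $\rho$ from $\Upsilon$, although $H^n_\dR(\hX_K)$ is usually infinite-dimensional and non-Hausdorff. We do so in Section \ref{sec:criterion}, using large Tate twists and the exponential map of \cite{CN1}.

In Section \ref{sec:singular} we verify condition 3 of Theorem \ref{thm:A} for cohomologically proper stacks. On a scheme the nearby cycles of $\OO^+/p$ are almost coherent \cite{Za}, and Scholze's argument \cite{Sc} turns this into finiteness of \'etale cohomology in the proper case. These complexes do not commute with smooth pullback, so they do not descend to a stack. We show that their direct image from a hypercover is nevertheless almost coherent. The formula that we prove for it is modeled on the description of the cotangent complex of a stack by an atlas.

Section \ref{sec:smooth} proves Theorem \ref{thm:C}. As in \cite{KP3}, surjectivity comes from a rank estimate for prismatic cohomology, but we need the estimate in a single degree. Section \ref{sec:schemes} contains Theorem \ref{thm:D} and the examples.

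\subsection{Notations and conventions}
\begin{enumerate}
\item As in \cite{KP3}, Artin stacks may be higher stacks and are not derived. Finite type includes quasi-compact and quasi-separated. Such a stack has a smooth hypercover by affine schemes of finite type \cite[Theorem 4.7]{Pr}, and its cohomology is the totalization over this hypercover. The $\Qp$-cohomology of $\X_C$ and $\hX_C$ is the $\Zp$-cohomology with $p$ inverted. We put $b_n=\dim V^n<\infty$.
\item We use without comment that totalizations of uniformly bounded below complexes commute with functors that are left $t$-exact up to a shift.
\item We put $K_0=W(k)[\frac1p]$ and $\Kb=W(\bar k)[\frac1p]$. The ring $B$ is the ring of functions on the Fargues--Fontaine space $Y$, and $B_e=B\ti^{\varphi=1}$. The ring $B_{\log}$ is a polynomial ring in one variable over $B$, on which $N$ acts as a surjective derivation with kernel $B$. Period sheaves live on the pro-\'etale site.
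\item For a finite-dimensional isocrystal $D$ over $\Kb$ one has
\begin{equation}\label{eq:eigen}
(D\otimes B\ti)^{\varphi=1}\subset D\otimes B_\crys .
\end{equation}
This follows from the Dieudonn\'e--Manin classification and the equality $B^{\varphi^a=p^b}=(B^+)^{\varphi^a=p^b}$ of \cite[Section 4.1]{FF}.
\end{enumerate}

\section{Period sheaves on the two generic fibers}\label{sec:periods}
In this section and the next, $\X$ is of finite type over $\OO_K$ and $\X_K$ is smooth.

\subsection{The maps $\rho$ and $\kappa$}
\begin{construction}\label{con:rho}
Choose a smooth hypercover $U_\bullet\to\X$ by affine schemes of finite type, and forget its degeneracies. It gives maps of semi-simplicial smooth spaces $\widehat U_{\bullet,K}\to U^\an_{\bullet,K}\to U_{\bullet,K}$. Cohomology of $\hX_K$, $\X_K^\an$ and $\X_K$ means cohomology of these three objects. In particular $\RG_\dR(\hX_K)$ and $\RG(\hX_K,\Omega^i)$ are complexes of $K$-Banach spaces. By Kiehl's theorem \cite{Ki},
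\begin{equation}\label{eq:kiehl}
H^n_\dR(\X_K)\simeq H^n_\dR(\X_K^\an),
\end{equation}
and the same holds over $C$.

By resolution of singularities and induction on $a$, choose smooth compactifications $\overline U_a$ of $U_{a,K}$, with simple normal crossings boundary $\partial_a$, to which all face maps extend. The complex $\Tot\RG(\overline U_\bullet,\Omega^*(\log\partial_\bullet))$ computes $\RG_\dR(\X_K)$. The spectral sequence of its stupid filtration degenerates and defines the filtration $F$ \cite[Section 8.1]{De}. Restriction to $\widehat U_{\bullet,K}$ is a map of filtered complexes $\rho\colon\RG_\dR(\X_K)\to\RG_\dR(\hX_K)$, and we put $\kappa=\gr\rho$.
\end{construction}

Any two choices are dominated by a third, so by strictness of morphisms of mixed Hodge structures $F$ and $\kappa^n$ do not depend on them. Note that $c(f)$ is the lowest degree in which $\cofib(f)$ has non-zero cohomology.

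\begin{lem}\label{lem:banach}
Let $P$ be a complex of $K$-Banach spaces, and let $f\colon H\to H^n(P)$ be a linear map with $\dim H<\infty$. Let $E$ be a non-zero $K$-Banach space, or $E=B_\dR$. Then the map $f_E\colon H\otimes E\to H^n(P\cotimes E)$ has kernel $\ker(f)\otimes E$, and it is surjective if and only if $f$ is.
\end{lem}
\begin{proof}
Let $E$ be a Banach space. Since $K$ is discretely valued, $E\simeq c_0(I)$. Continuous functionals on $E$ separate points and induce maps $P\cotimes E\to P$. This gives the description of the kernel and shows that $f$ is a retract of $f_E$. If $f$ is surjective, then $H\oplus P^{n-1}$ surjects onto the Banach space $Z^n$ of cocycles. By the open mapping theorem the same is true for families indexed by $I$ and tending to zero, so $f_E$ is surjective. The case of $B_\dR$ follows by choosing compatible continuous $K$-linear splittings $t^{-m}B_\dR^+\simeq\prod_{j\ge-m}Ct^j$.
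\end{proof}

\subsection{The de Rham period sheaves}
We use the following results of \cite[Corollary 2.4.2, Theorem 3.2.3, Sections 3.3 and 3.6]{DLLZ}; see also \cite[Section 3.2]{KP3}. For a smooth rigid space $Y$ over $K$ with a normal crossings divisor $\partial$ there is a filtered $G_K$-equivariant equivalence
\begin{equation}\label{eq:dllz}
\RG_{\mathrm{prok\acute et}}(Y_C,\BB_\dR)\simeq\RG(Y,\Omega^*(\log\partial)\cotimes B_\dR),
\end{equation}
functorial in the pair $(Y,\partial)$. If $Y$ is proper, the natural maps identify the two sides with $\RG_\et((Y\setminus\partial)_C,\Qp)\otimes B_\dR$ and $\RG(Y,\Omega^*(\log\partial))\otimes B_\dR$, compatibly with filtrations. Applying this to $(\overline U_\bullet,\partial_\bullet)$ gives a filtered $G_K$-equivariant isomorphism
\begin{equation}\label{eq:cdr}
V^n\otimes_{\Qp}B_\dR\simeq H^n_\dR(\X_K)\otimes_KB_\dR,
\end{equation}
which we use to identify the two sides.

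\begin{prop}\label{prop:dR}
\begin{enumerate}
\item The map $V^n\otimes B_\dR\to H^n(\hX_C,\BB_\dR)$ has kernel $\ker(\rho^n)\otimes B_\dR$. It is surjective if $\rho^n$ is.
\item The map $V^n\otimes C\to H^n(\hX_C,\widehat\OO)$ is injective (resp.\ surjective) if and only if $\kappa^n$ is.
\item The map $V^n\otimes B_\dR\to H^n(\X_C^\an,\BB_\dR)$ is injective.
\end{enumerate}
\end{prop}
\begin{proof}
Apply \eqref{eq:dllz} to the maps of pairs $(\widehat U_{\bullet,K},\varnothing)\to(U^\an_{\bullet,K},\varnothing)\to(\overline U{}^\an_\bullet,\partial_\bullet)$. The map in 1 becomes $f_E$ for $f=\rho^n$ and $E=B_\dR$. Taking $\gr^0$ in \eqref{eq:dllz} turns $\BB_\dR$ into $\widehat\OO$ and the de Rham complex into $\bigoplus_i\Omega^i(\log\partial)\cotimes C(-i)[-i]$. So the map in 2 is $f_E$ for $f=\kappa^n$ and $E=C$. Both parts now follow from Lemma \ref{lem:banach}.

A continuous functional $\lambda$ on $B_\dR$ induces a map of complexes of sheaves $\Omega^*\cotimes B_\dR\to\Omega^*$. Its composite with the map in 3 is $1\otimes\lambda$ followed by \eqref{eq:kiehl}. Such functionals separate points, which proves 3.
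\end{proof}

\subsection{Hyodo--Kato cohomology}
Let $Y$ be a smooth affinoid or Stein space over $K$ with finitely many connected components. Its Hyodo--Kato cohomology $\RG_\HK(Y_C)$ is a complex of solid $(\varphi,N)$-modules over $\Kb$, in non-negative degrees, with a semilinear action of $G_K$. It is functorial in $Y$ and has the following properties, in which tensor products are solid (\cite[Section 4]{CN2}, \cite[Section 3 and Theorem 1.4]{Bo2}).
\begin{itemize}
\item[(H1)] There is a natural equivalence $\RG_\HK(Y_C)\otimes_{\Kb}C\simeq\RG_\dR(Y_C)$.
\item[(H2)] For $U$ smooth and affine over $\OO_K$ there is a natural equivalence $\RG_\HK(\widehat U_C)\simeq\RG_\crys(U_{\bar k}/W(\bar k))[\frac1p]$, with $N=0$ on the right.
\item[(H3)] There is a natural $(\varphi,G_K)$-equivariant equivalence
\[
\RG(Y_C,\BB)\ti\simeq\fib\bigl(N\mid\RG_\HK(Y_C)\otimes_{\Kb}B_{\log}\ti\bigr).
\]
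\end{itemize}
Bosco states (H3) before inverting $t$, with $L\eta_t$ applied to the direct image of $\BB$ on the \'etale site. This changes each cohomology group only by bounded $t$-power torsion. The solid $\Kb$-spaces $C$, $B$ and $B_{\log}$ are flat \cite[Appendix A]{Bo1}. We apply the exact functor of evaluation on the point when we need ordinary modules.

Let $\sigma^n\colon D^n\to\widehat D^n$ denote the map of solid spaces $H^n_\HK(\X_C^\an)\to H^n_\HK(\hX_C)$.

\begin{lem}\label{lem:sigma}
The spaces $D^n$ and $\ker\sigma^n$ are finite-dimensional, of dimensions $b_n$ and $\dim_K\ker\rho^n$. If $\rho^n$ is surjective, then so is $\sigma^n$.
\end{lem}
\begin{proof}
The de Rham complex of $\X_C^\an$ consists of Fr\'echet spaces and has finite-dimensional cohomology. Hence it is strict, and its $n$-th solid cohomology is $H^n_\dR(\X_K)\otimes C$. By (H1), the value of $\sigma^n\otimes C$ on an extremally disconnected set $S$ is therefore $f_E$, where $f=\rho^n$ and $E$ is the space of continuous functions $S\to C$. By Lemma \ref{lem:banach} and flatness, $\ker(\sigma^n)\otimes C\simeq\ker(\rho^n)\otimes C$, and $\operatorname{coker}(\sigma^n)\otimes C=0$ if $\rho^n$ is surjective. Finally, any solid $\Kb$-space $M$ is a retract of $M\otimes C$. So if $M\otimes C\simeq C^b$, then $M$ is a Banach space, necessarily of dimension $b$.
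\end{proof}

In particular $N$ is nilpotent on $D^n$, hence surjective on $D^n\otimes B_{\log}$. Then (H3) gives
\[
H^n(\X_C^\an,\BB)\ti=(D^n\otimes B_{\log}\ti)^{N=0}.
\]
This is a free $B\ti$-module of rank $b_n$, with determinant $\det(D^n)\otimes B\ti$.

\begin{prop}\label{prop:gaga}
The natural map $V^n\otimes B\ti\to(D^n\otimes B_{\log}\ti)^{N=0}$ is an isomorphism.
\end{prop}
\begin{proof}
Both modules are free of rank $b_n$. The map is injective by Proposition \ref{prop:dR}(3), since $B\ti\subset B_\dR$. Choose a basis of $\det V^n$, and a basis $v$ of $\det D^n$ with $\varphi(v)\in p^{\mathbb Z}v$. The line $\Qp v$ is an eigenspace of $\varphi$, so it is $G_K$-stable. Let $\delta\in B\ti$ be the determinant of our map in these bases. It is a non-zero eigenvector of $\varphi$, so it lies in $B_\crys$ by \eqref{eq:eigen}, and the line $\Qp\delta$ is $G_K$-stable. Every $G_K$-stable $\Qp$-line in $B_\crys$ is contained in some $\Kb t^i$ \cite[Section 5.1]{Fo}. Thus $\delta$ is a unit of $B\ti$.
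\end{proof}

\section{Proof of the criterion for $\Qp$-local acyclicity}\label{sec:criterion}
Put $e=c(\Upsilon)$, $r=c(\rho)$ and $h=c(\kappa)$.

\subsection{The key fiber sequence}
On the pro-\'etale site there is the fundamental exact sequence \cite[Section 4]{Bo1}
\begin{equation}\label{eq:fes}
0\to\Qp\to\BB\ti\oplus\BB_\dR^+\xrightarrow{\ (x,y)\mapsto(\varphi x-x,\ x-y)\ }\BB\ti\oplus\BB_\dR\to0,
\end{equation}
and the same sequence is exact for the period rings themselves. For $\Lambda\in\{\Qp,B\ti,B_\dR^+,B_\dR,C\}$, let $Q(\Lambda)$ be the cofiber of the map from $\RG_\et(\X_C,\Qp)\otimes\Lambda$ to the cohomology of the corresponding sheaf on $\hX_C$. Then \eqref{eq:fes} gives a $G_K$-equivariant fiber sequence
\begin{equation}\label{eq:key}
Q(\Qp)\to Q_\varphi\to Q_\infty,\qquad Q_\varphi=\fib\bigl(\varphi-1\mid Q(B\ti)\bigr),\quad Q_\infty=Q(B_\dR)/Q(B_\dR^+).
\end{equation}

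\begin{lem}\label{lem:terms}
The complex $Q_\varphi$ lies in $D^{\ge r}$. The lowest non-zero cohomology of $Q_\infty$ is in degree $h$.
\end{lem}
\begin{proof}
Each $\widehat U_{a,C}$ is affinoid, so its cohomology commutes with inverting $t$. Let $Q_\HK$ be the cofiber of $\RG_\HK(\X_C^\an)\to\RG_\HK(\hX_C)$. It lies in $D^{\ge r}$ by Lemma \ref{lem:sigma}. By (H3) and Proposition \ref{prop:gaga}, $Q(B\ti)$ is the fiber of $N$ on $Q_\HK\otimes B_{\log}\ti$. The first claim follows by flatness.

The complex $Q_\infty$ is bounded below and has $t$-power torsion cohomology. So its lowest non-zero degree is that of the fiber of $t$ on it. Up to a Tate twist this fiber is $Q(C)$, and Proposition \ref{prop:dR}(2) applies.
\end{proof}

\subsection{Recovering de Rham cohomology from \'etale cohomology}
For every smooth rigid space $Y$ over $K$ and every $m\ge1$, Colmez and Nizio\l{} construct a natural map
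\begin{equation}\label{eq:exp}
\RG_\dR(Y)[-1]\longrightarrow\RG_{\mathrm{pro\acute et}}(Y,\Qp(m))
\end{equation}
which is an isomorphism in degrees $<m$. This is the rigid analytic version of \cite[Theorem 1.3]{CN1}, proved in the same paper. Note that the target is the cohomology of $Y$, not of $Y_C$.

\begin{prop}\label{prop:converse}
If $j\le e-2$, then $\rho^j$ is surjective and $\rho^{j+1}$ is injective. In other words, $r\ge e-1$.
\end{prop}
\begin{proof}
\emph{Surjectivity.} Let $Q^\circ$ be the cofiber of $\RG_\et(\X_C,\Zp)\to\RG_\et(\hX_C,\Zp)$. It is derived $p$-complete, so it is represented by a complex of $p$-complete torsion-free modules. Thus $Q(\Qp)=Q^\circ[\frac1p]$ is represented by a complex of $\Qp$-Banach spaces, exact in degrees $<e$. Now apply Galois descent modulo $p^\nu$, pass to the limit over $\nu$ and invert $p$. We find that the cofiber of
\begin{equation}\label{eq:arith}
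\RG_\et(\X_K,\Zp(m))[\tfrac1p]\longrightarrow\RG_\et(\hX_K,\Zp(m))[\tfrac1p]
\end{equation}
is the totalization of a cosimplicial complex with terms $Q(\Qp)\cotimes\mathcal C(G_K^a,\Qp(m))$, where $\mathcal C$ denotes continuous functions. These terms lie in $D^{\ge e}$, by Lemma \ref{lem:banach} over $\Qp$ with $H=0$. Hence \eqref{eq:arith} is surjective in degree $j+1$.

The map \eqref{eq:arith} factors through $\RG_{\mathrm{pro\acute et}}(\X_K^\an,\Qp(m))$. So
\[
H^{j+1}_{\mathrm{pro\acute et}}(\X_K^\an,\Qp(m))\longrightarrow H^{j+1}_{\mathrm{pro\acute et}}(\hX_K,\Qp(m))
\]
is surjective for all $m$. For $m\ge j+3$ this map is $\rho^j$, by \eqref{eq:exp} and \eqref{eq:kiehl}.

\emph{Injectivity.} Put $V=V^{j+1}$ and let $x\in\ker\rho^{j+1}\subset(V\otimes B_\dR)^{G_K}$. Since $\rho^j$ is surjective, Proposition \ref{prop:dR}(1) shows that the connecting map identifies $H^j(Q(B_\dR))$ with $\ker(\rho^{j+1})\otimes B_\dR$. So for each $m$ the element $t^{-m}x$ defines a class in $H^j(Q_\infty)$, on which $G_K$ acts by $\chi^{-m}$; here $\chi$ is the cyclotomic character.

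The complex $Q(\Qp)$ has no cohomology in degrees $j$ and $j+1$. By \eqref{eq:key} our class therefore lifts uniquely to $H^j(Q_\varphi)$. Let $y\in V\otimes B_e$ be the image of this lift under the connecting map. Then $G_K$ acts on $y$ by $\chi^{-m}$, and
\[
y\equiv t^{-m}x\pmod{V\otimes B_\dR^+}.
\]
Thus $t^my\in D_\crys(V)^{\varphi=p^m}$. This space is zero for large $m$, because $D_\crys(V)$ has finitely many slopes. For such $m$ we get $x\in V\otimes t^mB_\dR^+$, and so $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Only finitely many graded pieces of $\cofib(\rho)$ contribute to each degree, so $h\le r$. The sequence \eqref{eq:key} and Lemma \ref{lem:terms} give
\[
e\ge\min\{r,h+1\}\qquad\text{and}\qquad h\ge\min\{r,e-1\}.
\]
By Proposition \ref{prop:converse} the second inequality says that $h\ge e-1$. This proves the stated bounds. They show that 1 and 2 are equivalent, and that these conditions imply 3.

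Assume 3. Then $Q_\varphi=0$, so $Q(\Qp)\simeq Q_\infty[-1]$. The cohomology groups of this complex are finite-dimensional over $\Qp$ and are $t$-power torsion $B_\dR^+$-modules. A non-zero module of the latter kind contains a copy of $C$, so they all vanish.
\end{proof}

\subsection{Examples}
\begin{ex}\label{ex:three}
\begin{enumerate}
\item Both values of $e$ allowed by Theorem \ref{thm:A} occur. For $\Spec\OO_K$ with a doubled closed point, $h=r=e=0$. For $\mathbb A^1$, $h=0$ and $r=e=1$.
\item Bijectivity of $\rho$ is not enough. For $\X=B\mathbb G_a$ one has $\wedge^i\mathbb L\simeq\OO[-i]$, and $H^*(\X,\OO)$ is the sum of an exterior algebra on a class of degree $1$ and a module killed by $p$ \cite[Appendix]{KP1}. Hence $r=\infty$ and $h=1$, so $e=2$.
\item A smooth $\Qp$-locally acyclic stack need not be de Rham-proper. Let $G$ be the extension by zero of $\mathbb Z/p$ from $\mathbb A^1$ to $\mathbb P^1$, and let $\X=BG$. The \v Cech nerve of $\mathbb P^1\to\X$ shows that any \'etale sheaf of complexes $\Phi$ satisfies
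\[
\Phi(\X)\simeq\Phi(\mathbb P^1)\times_{\Phi(\mathbb A^1)}\RG(\mathbb Z/p,\Phi(\mathbb A^1)).
\]
So $\X$ has the rational cohomology of $\mathbb P^1$ and is $\Qp$-locally acyclic. But $H^2_\dR(\X/\OO_K)$ has $H^1_\dR(\mathbb A^1/\OO_K)[p]$ as a subquotient and is not finitely generated.
\end{enumerate}
\end{ex}

\section{$\Qp$-local acyclicity for cohomologically proper stacks}\label{sec:singular}
In this section all stacks are of finite type over $\OO_K$ and may be singular. All direct and inverse images are derived.

\subsection{Two quasi-coherent complexes}
We treat two cases at once. For an affine scheme $Z$ define a commutative algebra $\FF_Z\in\QCoh(Z_\Lambda)^{\ge0}$ by
\[
\text{(a)}\quad\Lambda=\OO_K,\quad\FF_Z=\bigoplus_i\Omega^i_{Z/\OO_K}[-i];\qquad\qquad
\text{(b)}\quad\Lambda=\OO_C/p,\quad\FF_Z=\RG(\widehat Z_C,\OO^+/p).
\]
In (a) these are the underived K\"ahler differentials. In case (b), throughout this subsection and the next, all assertions are meant up to almost isomorphism, and ``coherent'' means almost coherent. In both cases coherent modules are closed under kernels, cokernels and extensions \cite[Theorem 1.2.1]{Za}.

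\begin{lem}\label{lem:axioms}
\begin{enumerate}
\item The complex $\FF_Z$ has coherent cohomology, and its formation commutes with \'etale pullback.
\item The natural map $\FF_Z\boxtimes\FF_{\Gm}\to\FF_{Z\times\Gm}$ is an equivalence.
\item The complex $\FF_{\Gm}$ is represented by free modules in degrees $0$ and $1$, and its unit $\OO\to\FF_{\Gm}$ has an $\OO$-linear retraction.
\end{enumerate}
\end{lem}
\begin{proof}
Case (a) is clear. In case (b), part 1 is \cite[Theorem 1.4.1]{Za}, applied to the completion of the maximal flat closed subscheme of $Z_{\OO_C}$. Let $\Spa(S,S^+)$ be an affinoid perfectoid space over $C$. Adjoining the $p$-power roots of the coordinate $x$ computes the cohomology of $\OO^+/p$ on $\Spa(S,S^+)\times\widehat{\mathbb G}_{m,C}$ as
\[
(S^+/p)[x^{\pm1/p^\infty}]\xrightarrow{\ \gamma-1\ }(S^+/p)[x^{\pm1/p^\infty}],
\]
where $\gamma$ generates $\Zp(1)$ \cite[Sections 4 and 5]{Sc}. For $S=C$ this gives 3, the retraction being the projection to integral exponents. Part 2 follows by totalizing over a pro-\'etale hypercover of $\widehat Z_C$ by affinoid perfectoid spaces.
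\end{proof}

For a stack $Z$ we put $\FF_Z=\lim q_*\FF_U\in\QCoh(Z_\Lambda)^{\ge0}$, the limit being over the affine schemes $q\colon U\to Z$ of finite type. Smooth surjections have sections \'etale locally. So for any smooth hypercover $q_\bullet\colon Z_\bullet\to Z$, by schemes or by stacks, we have
\begin{equation}\label{eq:descent}
\FF_Z\simeq\Tot q_{\bullet*}\FF_{Z_\bullet}.
\end{equation}
In particular the global sections of $\FF_\X$ are $\bigoplus_i\Tot\Omega^i(U_\bullet)[-i]$ in case (a), and $\RG(\hX_C,\OO^+/p)$ in case (b). The terms in \eqref{eq:descent} are far from coherent, and we need a second formula.

\subsection{Coherence}
For a map $T\to Y$ write $\FF_Y|_T$ for the pullback of $\FF_Y$ to $T_\Lambda$. If $T$ and $Y$ are smooth over a common base, then $T_\Lambda\to Y_\Lambda$ is, locally on $T$, a regular embedding followed by a smooth map. So this pullback has bounded amplitude and preserves coherence of cohomology.

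\begin{prop}\label{prop:formula}
Let $T\to Y\to Z$ be maps of stacks such that $T$ and $Y$ are smooth over $Z$. Let $Y^{a}$ denote the $a$-th fiber power of $Y$ over $Z$, with the diagonal map from $T$. Then $\FF_Y|_T$ lies in degrees $\ge0$, and
\[
\FF_Z|_T\longrightarrow\Tot_a\bigl(\FF_{Y^{a+1}}|_T\bigr)
\]
is an equivalence.
\end{prop}
\begin{proof}
We use induction on $m$ such that the fibers of $Y\to Z$ are $m$-Artin stacks, where $m=0$ means algebraic spaces.

First, we may assume that $Z$ is affine. Indeed, choose a smooth hypercover $Z_\bullet\to Z$ by affine schemes. For $W=Z$ or $W=Y^{a+1}$, formula \eqref{eq:descent} and Tor-independent base change give
\[
\FF_W|_T\simeq\Tot_b\,q_{b*}\bigl(\FF_{W\times_ZZ_b}|_{T\times_ZZ_b}\bigr).
\]
Direct images and totalizations are left $t$-exact and commute with totalizations. So both claims follow from their analogues over the $Z_b$. The claims are also smooth local on $T$.

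Let $m=0$. After localizing on $T$, we may assume that $T\to Y$ lifts to an affine scheme that is \'etale over both $Y$ and $Z\times\Gm^l$. By Lemma \ref{lem:axioms}(1) we may then replace $Y$ by $Z\times\Gm^l$. Let $E$ be the pullback of $\FF_{\Gm^l}$ to $T_\Lambda$. By Lemma \ref{lem:axioms}(2), our cosimplicial object is the tensor product of $\FF_Z|_T$ with the \v Cech conerve $E^{\otimes(\bullet+1)}$. By Lemma \ref{lem:axioms}(3), $E$ is a bounded complex of free modules in degrees $\ge0$. Since $T\to Z$ is flat, this proves the first claim. Put $I=\fib(\OO\to E)$. The fiber of the map from $\FF_Z|_T$ to the $a$-th partial totalization is $\FF_Z|_T\otimes I^{\otimes(a+1)}$. The transition maps are induced by $I\to\OO$, which is null because the unit of $E$ has a retraction. This proves the second claim.

Let $m>0$. Choose an affine atlas $Y_0\to Y$, with \v Cech nerve $Y_\bullet$. We may assume that $T\to Y$ lifts to $Y_0$. The map $Y_0^{a+1}\to Y^{a+1}$ is smooth with $(m-1)$-Artin fibers, and its \v Cech nerve is $(Y_\bullet)^{a+1}$. Apply the inductive hypothesis to this map, with $Y_0^{a+1}$ in the role of $T$, and then pull back to $T$. We get
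\[
\FF_{Y^{a+1}}|_T\simeq\Tot_b\bigl(\FF_{(Y_b)^{a+1}}|_T\bigr).
\]
The inductive hypothesis also applies to $T\to Y_b\to Z$. Taking $a=0$ gives the first claim. Totalizing over $a$ before $b$ gives the second.
\end{proof}

\begin{cor}\label{cor:coherent}
For every stack $\X$ the cohomology sheaves of $\FF_\X$ are coherent.
\end{cor}
\begin{proof}
For algebraic spaces this is Lemma \ref{lem:axioms}(1). Let $\X$ be $m$-Artin with $m>0$, and let $U\to\X$ be an affine atlas with \v Cech nerve $U_\bullet$. Proposition \ref{prop:formula} for $T=Y=U$ and $Z=\X$ gives $\FF_\X|_U\simeq\Tot(\FF_{U_\bullet}|_U)$. The $U_a$ are $(m-1)$-Artin, so by induction all terms have coherent cohomology. They lie in degrees $\ge0$, so only finitely many of them contribute to each degree.
\end{proof}

\subsection{Finiteness and the comparison}
\begin{prop}\label{prop:finite}
If $\X$ is cohomologically proper, then $H^n_\et(\hX_C,\Fp)$ is finite for all $n$. Consequently $H^n_\et(\hX_C,\Zp)$ is finitely generated.
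\end{prop}
\begin{proof}
Let $\Lambda=\OO_C/p$. A finitely presented sheaf on $\X_\Lambda$ descends to $\X\otimes\OO_L/p$ for some finite extension $L/K$. This stack is finite over $\X$. By flat base change, the cohomology groups of the sheaf are therefore finitely presented over $\Lambda$.

Now let $\GG$ be quasi-coherent and almost coherent on $\X_\Lambda$, and let $\epsilon\in\mathbb Q_{>0}$. As $\X_\Lambda$ is affine over the Noetherian stack $\X$, we can write $\GG$ as a filtered colimit of finitely presented sheaves $\GG_i$. Working on an affine atlas, choose $i$ such that $p^\epsilon$ kills the cokernel of $\GG_i\to\GG$. The kernel $\mathcal K$ of this map is almost finitely generated, so $p^\epsilon\mathcal K$ maps to zero in some $\GG_{i'}$. The image $\GG'$ of $\GG_i$ in $\GG_{i'}$ is finitely presented, since finitely presented $\Lambda$-algebras are coherent. The kernel and the cokernel of $\GG'\to\GG$ are killed by $p^\epsilon$. As $\epsilon$ is arbitrary, the modules $H^j(\X_\Lambda,\GG)$ are almost finitely presented. By Corollary \ref{cor:coherent} and the hypercohomology spectral sequence, so is $H^n(\hX_C,\OO^+/p)$.

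The rest is the argument of \cite[proof of Theorem 5.1]{Sc}. Let $\varpi=p^\flat$ and $M_\nu=H^n(\hX_C,\widehat\OO^{\flat+}/\varpi^\nu)$. These modules are linked by the long exact sequences for the powers of $\varpi$ and by the Frobenius isomorphisms $\varphi^*M_\nu\simeq M_{p\nu}$, and $M_1$ is almost finitely generated. By \cite[Lemma 2.12]{Sc} such a system is almost isomorphic to $(\OO_C^\flat/\varpi^\nu)^{\oplus s}$ for some $s$, compatibly with Frobenius. Passing to the limit and inverting $\varpi$ gives $H^n(\hX_C,\widehat\OO^\flat)\simeq(C^\flat)^{\oplus s}$ with its standard Frobenius. This holds in all degrees, so the Artin--Schreier sequence gives $H^n_\et(\hX_C,\Fp)\simeq\Fp^{\oplus s}$. The last claim follows from the derived Nakayama lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose first that $\X_K$ is smooth. By case (a) of Corollary \ref{cor:coherent}, the complex $\Tot\Omega^i(U_\bullet)$ has finitely generated cohomology. So it agrees with its derived $p$-completion, which is $\Tot(\Omega^i(U_\bullet)^\wedge_p)$. Inverting $p$ gives
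\begin{equation}\label{eq:hodge}
\RG(\X_K,\Omega^i)\simeq\RG(\hX_K,\Omega^i)\qquad\text{for all }i.
\end{equation}
Hence $\rho$ is an equivalence. By Proposition \ref{prop:finite}, condition 3 of Theorem \ref{thm:A} holds.

In general we use induction on $\dim U_K$, where $U\to\X$ is an atlas of finite type. Closed substacks and blow-ups of $\X$ are again cohomologically proper. Neither side of $\Upsilon$ changes if we replace $\X$ by the reduced closure of $\X_K$, so assume that $\X$ is reduced and flat. Let $\X'\to\X$ be the blow-up along a closed substack $\mathcal Z$ with $\mathcal Z_K$ nowhere dense in $\X_K$, and let $\mathcal Z'$ be the preimage of $\mathcal Z$. Both sides of $\Upsilon$ take the square formed by $\mathcal Z'$, $\mathcal Z$, $\X'$ and $\X$ to a Cartesian square. Indeed, this can be checked on the terms of a hypercover of $\X$, where it follows from proper base change for schemes and for rigid spaces \cite[Theorem 4.4.1]{Hu}. By induction the theorem holds for $\mathcal Z$ and $\mathcal Z'$. So it holds for $\X$ if it holds for $\X'$.

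Resolution of singularities in characteristic $0$ is functorial for smooth maps \cite{BM}, so it applies to $\X_K$. It makes $\X_K$ smooth by finitely many blow-ups along nowhere dense centers. Blowing up the closures of these centers reduces us to the first case.
\end{proof}

\begin{rem}
Let $\X$ be cohomologically proper with smooth generic fiber. Then $\kappa$ is bijective by Theorems \ref{thm:A} and \ref{thm:B}. By \eqref{eq:hodge}, the Hodge-to-de Rham spectral sequence of $\X_K$ degenerates, and $V^n\otimes C\simeq\bigoplus_iH^{n-i}(\X_K,\Omega^i)\otimes C(-i)$. No condition on the reduction is needed.
\end{rem}

\section{$p$-adic Hodge theory for smooth stacks in a single degree}\label{sec:smooth}
In this section $\X$ is smooth over $\OO_K$, and $H^n=H^n_\dR(\X/\OO_K)$. This module has finite rank $b_n$. Let $\widehat H^n$ be the $n$-th cohomology of $\RG_\dR(\X/\OO_K)^\wedge_p$. Then $\rho^n$ is obtained from $H^n\to\widehat H^n$ by inverting $p$.

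\subsection{The map $\rho$ in terms of integral de Rham cohomology}
\begin{lem}\label{lem:algebra}
\begin{enumerate}
\item The map $\rho^n$ is injective if and only if $H^n$ contains no copy of $K$.
\item If $H^n$ has bounded torsion and $H^{n+1}$ contains no copy of $K/\OO_K$, then $\rho^n$ is surjective. If moreover $H^n$ is finitely generated, then $H^n\simeq\widehat H^n$.
\item If $\rho^n$ is bijective and $\rho^{n-1}$ is surjective, then $H^n$ is the direct sum of a finite free module and a module killed by a power of $p$.
\end{enumerate}
\end{lem}
\begin{proof}
Derived completion gives exact sequences
\begin{gather*}
0\to\Ext^1(K/\OO_K,H^n)\to\widehat H^n\to\Hom(K/\OO_K,H^{n+1})\to0,\\
\Hom(K,H^n)\to H^n\to\Ext^1(K/\OO_K,H^n)\to\Ext^1(K,H^n)\to0.
\end{gather*}
They imply 1. Their last non-trivial terms are torsion-free, so $\rho^n$ is surjective exactly when $\Ext^1(K,H^n)=0$ and $\Hom(K/\OO_K,H^{n+1})=0$. A torsion-free module of finite rank is an iterated extension of copies of $K$ and $\OO_K$. The functor $\Ext^1(K,-)$ vanishes on these and on bounded torsion modules. This gives 2.

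In 3 we get $R\!\Hom(K,H^n)=0$, that is, $H^n$ is derived $p$-complete. Its quotient by a free submodule of full rank is derived $p$-complete and torsion. Such a module is killed by a power of $p$ \cite[Tag 0CQY]{St}, and the claim follows.
\end{proof}

The map $\rho^n$ can fail to be injective even for affine schemes with a good compactification \cite{CD}.

\subsection{Crystallinity}
By (H2), $N$ is zero on $\widehat D^n$ and the inertia group $I_K$ acts trivially on it. So (H3) gives $H^n(\hX_C,\BB\ti)=\widehat D^n\otimes B\ti$. Let $D'\subset\widehat D^n$ be the image of $\sigma^n$. By Lemma \ref{lem:sigma} it is an isocrystal of dimension $\rk\rho^n$. The operator $N$ is surjective on $\ker(\sigma^n)\otimes B_{\log}$. Hence Proposition \ref{prop:gaga} shows that the natural map is a $(\varphi,G_K)$-equivariant surjection
\begin{equation}\label{eq:image}
V^n\otimes B\ti\twoheadrightarrow D'\otimes B\ti\subset H^n(\hX_C,\BB\ti).
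\end{equation}
The inclusion is an equality if $\rho^n$ is surjective.

\begin{prop}\label{prop:crys}
One has $\dim_{K_0}D_\crys((V^n)^\vee)\ge\rk\rho^n$. In particular, $V^n$ is crystalline if $\rho^n$ is injective. If $\rho^n$ is bijective, then $D_\crys(V^n)\simeq H^n_\crys(\X_k/W(k))[\frac1p]$ as $\varphi$-modules.
\end{prop}
\begin{proof}
By \eqref{eq:eigen}, the map \eqref{eq:image} sends $V^n$ into $D'\otimes B_\crys$. Its coordinates in a basis of $D'$ are $I_K$-equivariant maps $V^n\to B_\crys$. They are linearly independent over $\Kb$, because \eqref{eq:image} is surjective. The inequality follows, since $\Hom_{I_K}(V^n,B_\crys)\simeq\Kb\otimes_{K_0}D_\crys((V^n)^\vee)$ \cite[Section 5.1]{Fo}.

Let $\rho^n$ be bijective and put $D_0=H^n_\crys(\X_k/W(k))[\frac1p]$. Then $D'=\widehat D^n$. By crystalline base change and Lemma \ref{lem:banach} over $K_0$, the space $D_0$ is finite-dimensional and $\widehat D^n=D_0\otimes\Kb$. The map \eqref{eq:image} is now bijective, so $V^n\otimes B_\crys\to D_0\otimes_{K_0}B_\crys$ is injective. On $G_K$-invariants it gives a $\varphi$-equivariant embedding $D_\crys(V^n)\to D_0$ of spaces of dimension $b_n$.
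\end{proof}

\begin{cor}\label{cor:converse}
Let $\X$ be smooth and $\Qp$-locally acyclic. Then every $V^n$ is crystalline, and every $H^n_\dR(\X/\OO_K)$ is the direct sum of a finite free module and a module killed by a power of $p$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:A} all $\rho^n$ are bijective. Apply Proposition \ref{prop:crys} and Lemma \ref{lem:algebra}(3).
\end{proof}

By Example \ref{ex:three}(3), the torsion module need not be finitely generated.

\subsection{A rank estimate}
Let $\mu=[\varepsilon]-1\in\Ainf$ and $\mu_1=\varphi^{-1}(\mu)$. The element $p\mu_1$ is invertible in each of $B\ti$, $B_\dR^+$ and $W(C^\flat)[\frac1p]$.

\begin{lem}\label{lem:rank}
Suppose that $\widehat H^n$ is finitely generated of rank $b$. Then $L=H^n(\hX_C,\AAinf)[\frac1{p\mu_1}]$ is a free $\Ainf[\frac1{p\mu_1}]$-module of rank at most $b$.
\end{lem}
\begin{proof}
Let $(\fS,E)$ be a Breuil--Kisin prism, and let $M$ be the Frobenius twist of the prismatic cohomology of $\X$ over $\fS$. It is derived $(p,E)$-complete. We use three standard facts (\cite[Theorems 1.8 and 17.2]{BS}; for stacks see \cite[Section 2]{KP2}). First, $M/E\simeq\RG_\dR(\X/\OO_K)^\wedge_p$. Second, the linearized prismatic Frobenius becomes invertible after inverting $E$. Third, $M\cotimes_\fS\Ainf$ is the cohomology of $A\Omega=L\eta_\mu R\nu_*\AAinf$, so that
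\begin{equation}\label{eq:aomega}
(M\cotimes_\fS\Ainf)[\tfrac1\mu]\simeq\RG(\hX_C,\AAinf)[\tfrac1\mu].
\end{equation}

There is an exact sequence $0\to H^n(M)/E\to\widehat H^n\to T\to0$ with $T=H^{n+1}(M)[E]$. Hence $T$ is finitely generated over $\OO_K$, and $H^n(M)$ is finitely generated over $\fS$ by the derived Nakayama lemma. So $H^n(M)$ is the Frobenius twist of a Breuil--Kisin module. By \cite[Proposition 4.3]{BMS} the module $H^n(M)[\frac1p]$ is free, and the exact sequence shows that its rank is at most $b$.

We claim that $H^n(M\cotimes_\fS\Ainf)=H^n(M)\otimes_\fS\Ainf$. The $\fS$-module $\Ainf$ is flat and is the completion of a free module. So $\Sigma=-\cotimes_\fS\Ainf$ is a completed direct sum functor. It is right $t$-exact and agrees with the usual tensor product on finitely generated modules. It is thus enough to show that $\Sigma M'\in D^{>n}$ for $M'=\tau^{>n}M$.

Completed direct sums are $t$-exact on derived $p$-complete $\OO_K$-complexes \cite[Lemma A.1]{KP3}. So $(\Sigma M')/E$ lies in $D^{\ge n}$, and its $n$-th cohomology is $\widehat\bigoplus\,T$. The latter embeds into $\prod T$, since $T$ is finitely generated. Hence $H^j(\Sigma M')/E=0$ for $j<n$, and $H^n(\Sigma M')/E$ embeds into $\prod T$. Each coordinate of this embedding factors through $H^n(M')/E=0$. By the derived Nakayama lemma $H^j(\Sigma M')=0$ for $j\le n$, which proves the claim.

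By \eqref{eq:aomega}, the module $H^n(\hX_C,\AAinf)[\frac1{p\mu}]$ is now free of rank at most $b$. It remains to apply the semilinear automorphism $\varphi^{-1}$ of $H^n(\hX_C,\AAinf)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
1. By Lemma \ref{lem:algebra}(1), $\rho^n$ is injective. So $V^n$ is crystalline by Proposition \ref{prop:crys}, and $\Upsilon^n$ is injective by Proposition \ref{prop:dR}(1).

2. By Lemma \ref{lem:algebra}(2) we have $H^n\simeq\widehat H^n$. Thus $\rho^n$ is bijective, and Proposition \ref{prop:crys} computes $D_\crys(V^n)$. Also $H^n(\hX_C,\BB_\dR)=V^n\otimes B_\dR$. With $L$ as in Lemma \ref{lem:rank}, the first map of \eqref{eq:fes} factors on cohomology as
\begin{equation}\label{eq:factor}
H^n_\et(\hX_C,\Qp)\longrightarrow L\longrightarrow H^n(\hX_C,\BB\ti)\oplus H^n(\hX_C,\BB_\dR^+).
\end{equation}
Let $W\subset L$ be the image of the first arrow. Since $L$ is free, $W$ embeds into the $\varphi$-invariants of $H^n(\hX_C,\AAinf)\otimes_{\Ainf}W(C^\flat)[\frac1p]$. This space has dimension at most $b_n$ over a field whose $\varphi$-invariants are $\Qp$. Hence $\dim_{\Qp}W\le b_n$. On the other hand $V^n\to W$ is injective, because $V^n$ injects into $H^n(\hX_C,\BB_\dR)$. So $V^n\simeq W$, which gives the retraction.

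We turn to the filtration. Let $y\in H^n(\hX_C,\BB_\dR^+)$. Write its image in $V^n\otimes B_\dR$ as $x+y'$ with $x\in V^n\otimes B_e$ and $y'\in V^n\otimes B_\dR^+$. By \eqref{eq:fes} the pair $(x,y-y')$ comes from $H^n_\et(\hX_C,\Qp)$, and hence from $W=V^n$. So the image of $H^n(\hX_C,\BB_\dR^+)$ in $V^n\otimes B_\dR$ is $V^n\otimes B_\dR^+$. Now take a class in the image of $H^n(\X_K,\Omega^{\ge i})\to H^n_\dR(\X_K)$. By \eqref{eq:dllz} its restriction comes from $H^n(\hX_C,t^i\BB_\dR^+)$. So the class lies in $V^n\otimes t^iB_\dR^+$, and hence in $F^i$ by \eqref{eq:cdr}. The opposite inclusion holds by the definition of $F$.

3. By Lemma \ref{lem:algebra}(2), $\rho^{n-1}$ is surjective. By \eqref{eq:image} and Proposition \ref{prop:dR}(1), the module $V^{n-1}\otimes(B\ti\oplus B_\dR)$ surjects onto $H^{n-1}(\hX_C,\BB\ti\oplus\BB_\dR)$. Since \eqref{eq:fes} is exact for the period rings, its second map is surjective on $H^{n-1}(\hX_C,-)$. Therefore the composite \eqref{eq:factor} is injective, and $H^n_\et(\hX_C,\Qp)\simeq W\simeq V^n$.
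\end{proof}

\section{Applications for schemes}\label{sec:schemes}
\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $j\colon U\to X$ be the inclusion and let $\mathcal E$ be a vector bundle on $U$. Grothendieck's finiteness theorem \cite[Tag 0BLT]{St} says that $R^aj_*\mathcal E$ is coherent for $a<d$, provided that
\[
\operatorname{depth}\mathcal E_x+\dim\OO_{\overline{\{x\}},z}>d\qquad\text{for all }x\in U\text{ and }z\in Z\cap\overline{\{x\}}.
\]
Here $U$ is regular, and $\OO_{X,z}$ is catenary and equidimensional. So the left side is at least $\dim\OO_{X,z}\ge d+1$. As $X$ is proper, $H^a(U,\Omega^i)$ is finitely generated for $a\le d-1$. Thus $U$ is $(d-1)$-de Rham-proper. Since $U_C=X_C$, parts 1 and 2 follow from Theorem \ref{thm:C}. Optimality is shown by the two examples below.
\end{proof}

For projective $X$, part 1 can also be obtained from the Bertini and weak Lefschetz theorems, by cutting down to a smooth proper scheme that avoids $Z$.

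In both examples $X\subset\mathbb P^{d+1}_{\OO_K}$ is a flat hypersurface, in coordinates $x_0,\dots,x_d,y$, with smooth generic fiber. Its special fiber is the cone over a smooth hypersurface in $\mathbb P^d_k$, and $Z$ is the vertex. So $X$ is Cohen--Macaulay and $Z$ has codimension $d$ in $X_k$. We allow a finite unramified extension of $K$.

\begin{ex}[Crystallinity fails in degree $d$]
Let $m\ge3$ be prime to $p$, assume $\mu_m\subset K$, and let $\pi$ be a uniformizer. Define $X$ by
\[
x_0^m+\dots+x_d^m+\pi y^m=0.
\]
Over $L=K(\pi^{1/m})$ it becomes isomorphic to the Fermat hypersurface $S$, which has good reduction over $K$. This identifies $H^d_\et(X_C,\Qp)$ with $H^d_\et(S_C,\Qp)$. The two actions of $G_K$ differ by the action of $\operatorname{Gal}(L/K)\simeq\mu_m$ on $S$ that scales $y$. The latter action is non-trivial on $H^d$, since $S/\mu_m=\mathbb P^d$ and $\dim H^d_\et(S_C,\Qp)\ge2$. So the identification is $G_L$-equivariant but not $G_K$-equivariant. As $L/K$ is totally ramified, restriction from $G_K$ to $G_L$ is fully faithful on crystalline representations. Hence $H^d_\et(X_C,\Qp)$ is not crystalline.
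\end{ex}

\begin{ex}[Surjectivity fails in degree $d-1$, and injectivity in degree $d$]
Choose a form $g(x,y)$ of degree $m\ge d+2$ over $\OO_K$ such that $S=\{g=0\}$ and $S'=\{g=y=0\}$ are smooth with ordinary special fibers. This is possible because a general hypersurface is ordinary \cite{Il}. Define $X$ by $g(x,\pi y)=0$. The map
\[
f\colon U\to S,\qquad(x:y)\mapsto(x:\pi y),
\]
is an isomorphism on generic fibers. The restriction map of Theorem \ref{thm:D}(2) is the pullback along $\widehat U_C\to\widehat S_C=S_C^\an$. On special fibers $f$ factors through the projection $U_k\to S'_k$, which is a retraction onto $S'_k=U_k\cap\{y=0\}$.

For an $\OO_K$-scheme $Y$ of finite type there is a functorial specialization map $\mathrm{sp}\colon H^s_\et(Y_{\bar k},\Qp)\to H^s_\et(\widehat Y_C,\Qp)$. Let $Y$ be $S$ or $S'$, and let $s$ be its relative dimension. The groups $H^a(Y_k,\OO)$ vanish for $a\ne0,s$, and Frobenius is bijective on them. By the Artin--Schreier sequence, $H^a_\et(Y_{\bar k},\Zp)=0$ for $a>s$, and
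\[
H^s_\et(Y_{\bar k},\Zp)\otimes\OO_C\longrightarrow H^s(Y_{\OO_C},\OO)
\]
is a map of finite free modules that is bijective modulo the maximal ideal. So it is bijective. Moreover $H^s(Y_C,\OO)$ injects into $H^s(Y_C,\widehat\OO)$ by the Hodge--Tate decomposition. Hence $\mathrm{sp}$ is injective in degree $s$, and its source has dimension $\dim H^s(Y_K,\OO)$. This number is at least $1$ for $S$ and at least $2$ for $S'$.

The map $f^*$ kills the non-zero subspace $\mathrm{sp}(H^d_\et(S_{\bar k},\Qp))$, because $H^d_\et(S'_{\bar k},\Qp)=0$. So restriction is not injective in degree $d$. Next, the composite
\[
H^{d-1}_\et(S'_{\bar k},\Qp)\to H^{d-1}_\et(U_{\bar k},\Qp)\to H^{d-1}_\et(\widehat U_C,\Qp)\to H^{d-1}_\et(S'_C,\Qp)
\]
is the injective map $\mathrm{sp}$ for $S'$. Thus $\dim H^{d-1}_\et(\widehat U_C,\Qp)\ge2$, whereas $\dim H^{d-1}_\et(X_C,\Qp)\le1$ by the weak Lefschetz theorem. So restriction is not surjective in degree $d-1$.
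\end{ex}

\end{document}
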